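# Rearrangement distances with duplicate genes: super-constant hardness and an O(log k) approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two genomes with the same gene content and at most k copies of each gene. Their double cut and join (DCJ), reversal and transposition distances, and their minimum common string partition, were known to be approximable within O(k) and within O(log n log\* n). Only APX-hardness was known in the other direction. We show that these problems are Unique-Games-hard to approximate within Ω(√log k), and hence within any constant. We also give an O(log k)-approximation. The hardness construction further shows, unconditionally, that embedding edit distance with moves into L₁ requires distortion Ω(√log n).

## 1. Introduction

Rearrangement distances are well understood when every gene occurs once. Simonaitis, Chateau and Swenson [16] accommodate duplicates by merging all copies of a gene extremity into one vertex of the breakpoint graph. They close by pointing to more general DCJ distances as a goal. The 2-break distance on the merged graph compares only multisets of adjacencies. The true distance must also keep the two ends of each gene copy together. We ask how well this true distance can be approximated.

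Two genomes are *balanced* if each gene has the same number of copies in both. We treat the following problems on balanced strings, and call them the *rearrangement problems*:

- DCJ distance, and signed and unsigned reversal distance;
- transposition distance and block-interchange distance;
- edit distance with moves, which allows letter edits and substring moves;
- Minimum Common String Partition (MCSP): cut two strings into the same multiset of blocks, using as few blocks as possible.

Throughout, n is the input length and k ≥ 2 bounds the number of copies of a gene in each genome.

**Previous results.** Cormode and Muthukrishnan [1] obtained the ratio O(log n log\* n), through an embedding of edit distance with moves into L₁ with that distortion. Kolman and Waleń [9] obtained the ratio O(k), and Rubert et al. [15] obtained O(k) for DCJ. Goldstein, Kolman and Zheng [3] proved that MCSP is APX-hard, even for k = 2. To my knowledge these are the best previous general bounds. They leave open whether a constant-factor approximation exists.

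**Theorem 1.** *Assume the Unique Games Conjecture (UGC). There is c > 0 such that, for every sufficiently large constant k, each rearrangement problem is NP-hard to approximate within c√(log k). Each is also NP-hard to approximate within any constant on a two-letter alphabet. So is commutator length in the free group of rank two.*

Our reduction, from Min-UnCut, is unconditional. The UGC enters only through the known hardness of that problem. OpenAI announced a proof of the UGC in 2026 [11], which I have not checked. Granting it, Theorem 1 needs no hypothesis. For commutator length, Heuer [4] had proved NP-hardness of exact computation.

**Theorem 2.** *Each rearrangement problem has a randomized algorithm with expected approximation ratio O(log k) and running time polynomial in n. For DCJ, the genomes may have any number of linear chromosomes.*

This improves exponentially on O(k). Together, the two theorems place the best achievable ratio between √log k and log k.

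**Theorem 3.** *Every embedding of edit distance with moves on binary strings of length at most n into L₁ has distortion Ω(√log n).*

I know of no earlier super-constant lower bound for this metric. Theorems 2 and 3 use no complexity assumption.

**Idea and credits.** From a bounded-degree graph G = (V,E) and an integer R we build two strings with 2^{O(R)} copies per letter. Their distance β satisfies

$$\beta+|E|=\Theta\big(|E|+R\cdot \mathrm{uncut}(G)\big).\tag{1}$$

Here uncut(G) is the least number of monochromatic edges in a 2-colouring of G. Informally, each edge carries a token. Moving a token between the two ends of its edge costs O(1), and a full set of tokens at a vertex cancels. Each leftover token must be paid for at R different length scales.

The substitutions below are a combinatorial form of the Dehn twists in Penner's construction [13]. The use of parity was suggested by examples of Kharlampovich and Myasnikov [6], in which g² has bounded commutator length while g does not. No topology is needed in the proofs. The algorithm combines the hitting sets of [9] with locally consistent parsing, as in [1] and in Jeż's recompression [5].

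## 2. The cut norm

A *genome* is a finite multiset of nonempty words. We use three conventions: *plain*, in which words cannot be reversed, *unsigned*, and *signed*, in which reversal also flips signs. Write w ≃ w′ if w′ equals w or, where allowed, its reverse.

A *common partition* of genomes 𝒜 and ℬ cuts their words into blocks and pairs the blocks of 𝒜 bijectively with ≃-equivalent blocks of ℬ. Let β(𝒜,ℬ) be the least total number of cuts. For two strings, the MCSP optimum is β/2 + 1.

Each of our distances is Θ(β) in the appropriate convention. (We ignore the trivial case of reversal distance between a string and its reverse.) This is standard. An operation breaks and creates O(1) adjacencies, so the adjacencies never broken by a scenario of length d define a common partition with O(d) cuts. With letter edits, the removed and added letters form the same multiset and can be paired singly. Conversely, a common partition gives a scenario with O(1) operations per cut. For DCJ, cut and rejoin. For the other distances, put the blocks in place from left to right. It therefore suffices to study β.

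Let 𝓕 be the free abelian group on the ≃-classes [w] of nonempty words, and let the empty word represent 0. Identify a genome with the sum of its words. A *cut element* is ±([uv] − [u] − [v]). Let ‖t‖ be the least number of cut elements with sum t, or ∞ if there is no such expression. This is symmetric and satisfies the triangle inequality. We say that t is *within m cuts* of t′ if ‖t − t′‖ ≤ m.

**Lemma 4.** *For balanced genomes, β(𝒜,ℬ) = ‖𝒜 − ℬ‖. An expression of 𝒜 − ℬ by m cut elements can be turned into a common partition with at most m cuts in polynomial time.*

*Proof.* Clearly ‖𝒜 − ℬ‖ ≤ β. Conversely, suppose

$$\mathcal A-\mathcal B=\sum_{i\in P}c_i-\sum_{i\in N}c_i,\qquad c_i=[u_iv_i]-[u_i]-[v_i].$$

Let 𝒞 consist of uᵢ and vᵢ for i ∈ P, and of uᵢvᵢ for i ∈ N. Define 𝒟 in the same way with P and N exchanged. Then 𝒜 + 𝒞 = ℬ + 𝒟. This gives a word-by-word bijection φ from the positions of the left side to those of the right side. Let ψ be the natural bijection from the positions of 𝒟 to those of 𝒞.

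Starting from each position of 𝒜, apply φ, ψ, φ, … until ℬ is reached. By injectivity these trajectories are disjoint and never repeat, so they terminate. Two adjacent positions stay adjacent unless ψ separates them in the middle of some uᵢvᵢ with i ∈ P. Each i ∈ P separates at most one pair.

Cut 𝒜 at the separated pairs. Each block then travels intact to an equivalent factor of ℬ, and these factors tile ℬ. This uses at most |P| cuts in 𝒜 and at most |𝒜| + |P| − |ℬ| = |N| cuts in ℬ. ∎

The next lemma lets us prove all lower bounds in the plain convention.

**Lemma 5.** *Encode the i-th letter x, for i ≥ 1, either as three new letters x₁x₂x₃ or as the binary word 1 0 1 0² 1 0^{i+2} 1. Use positive signs if signs are required. Suppose balanced strings A, B have plain distance β. Then their encodings have distance between β/2 and β in each of the three conventions.*

*Proof.* The upper bound is clear. In an encoded string, codewords occur only at their intended positions, and reversed codewords never occur. For the binary code, this is seen by reading the lengths of the runs of zeros.

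A common partition of the encodings therefore pairs uncut codewords with uncut codewords, preserving their order within each block. Cut A and B at every cut between codewords, and on both sides of every letter whose codeword is cut. Those isolated letters can be paired because A and B are balanced. The number of cuts at most doubles. ∎

## 3. Encoding a graph in strings

We work in the plain convention. Let G = (V,E) be a simple graph with no isolated vertices and maximum degree at most Δ, and let R ≥ 1. Implicit constants in this section depend only on Δ.

Let s_v ∈ ℤ^E be the indicator vector of the edges at v. For f ∈ ℤ^E, let ν(f) be the ℓ₁-distance from f to the integer span of the s_v.

**Theorem 6.** *In time |E|^{O(1)}2^{O(R)} one can construct, for each edge e, a balanced pair of words α_e, ω_e with the following properties. Put*

$$\Gamma(f)=\sum_e f(e)\big([\alpha_e]-[\omega_e]\big).$$

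1. *‖Γ(1_e)‖ = O(R) for every edge e, and ‖Γ(s_v)‖ = O(1) for every vertex v.*
2. *R·ν(f) = O(‖Γ(f)‖ + |f|₁) for every f ∈ ℤ^E.*
3. *Each α_e has length 2^{O(R)}, and each letter occurs 2^{O(R)} times in all the α_e together.*

### 3.1 The substitutions

The alphabet Σ is the set of arcs of G, two for each edge. Write x̄ for the arc opposite to x. It is simply another letter.

At each vertex, fix a cyclic order of the outgoing arcs. Let x⁺ and x⁻ be the next and previous arcs with the same tail as x. Put

$$x^*=\overline{x^-},\qquad C(x)=x^+x^{++}\cdots x .$$

Thus $x^*$ enters the tail of x. The word C(x) lists all arcs with the tail of x once, ending with x.

A word is *legal* if each letter b that has a predecessor is preceded by $b^-$ or $b^*$. These two possible predecessors are opposite arcs. Consecutive letters of a legal word have equal or adjacent tails.

Properly colour G with χ = Δ + 1 colours, and let I_j be colour class j mod χ. Define substitutions

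$$T_j(x)=\begin{cases}x\,C(\bar x)&\text{if the head of }x\text{ is in }I_j,\\ x&\text{otherwise,}\end{cases}\qquad S_j=T_1\circ\cdots\circ T_j .$$

Let S₀ be the identity, L = χR, and S = S_L. The steps 1,…,L form R *rounds* of χ consecutive steps. Each vertex lies in I_j for exactly one step j of each round.

The word T_j(x) is legal, begins with x, and ends with x or x̄. Since x and x̄ have the same legal successors, T_j preserves legality.

An edge e has at most one arc y with tail in I_j. Let q_j(e) = C(y) if there is one, and let q_j(e) be empty otherwise.

**Lemma 7.** *Let b be an arc of the edge e.*

*(a) We have* $T_j(b^*b)=b^*b\,q_j(e)$.

*(b) Let W be a left-infinite legal word ending in b. Then T_j(W) = W′q_j(e), where W′ is legal and ends in b. If W ends in* $b^*b$*, or if the head of b⁻ is in I_j, then W′ ends in* $b^*b$.

*Proof.* Let u be the tail of b.

Suppose u ∉ I_j. Then T_j(b) = b q_j(e) and $T_j(b^*)=b^*$. Moreover, T_j(b⁻) ends in $b^*$ if the head of b⁻ is in I_j. Both claims follow.

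Suppose u ∈ I_j. Then q_j(e) = C(b). No neighbour of u is in I_j, so T_j fixes every arc with tail u. Let Z be the maximal suffix of W consisting of such arcs. By legality, Z follows the cyclic order at u.

If Z is infinite, then T_j(W) = W = W C(b). Otherwise Z is preceded by an arc x with head u and begins with x̄⁺, so

$$T_j(xZ)=x\,C(\bar x)\,Z=xZ\,C(b).$$

The case Z = b, $x=b^*$ gives (a) and the last assertion of (b). ∎

By (a), any composition of the T_j maps $b^*b$ to $b^*b$ followed by a word that is the same for both arcs of e. In particular, for some word Q_j(e),

$$S_j(b^*b)=b^*b\,Q_j(e),\qquad S_j(\bar b^*\bar b)=\bar b^*\bar b\,Q_j(e).\tag{2}$$

### 3.2 Upper bounds

Choose an arc b_e of each edge e. In ℤ^Σ define

$$\partial b=b^*-\bar b,\qquad r_e=\partial b_e-\partial\bar b_e=(b_e^*+b_e)-(\bar b_e^*+\bar b_e).$$

The vector ∂b is the token of the introduction, placed at the tail of b. Let Λ be the integer span of the r_e, and let dist(z,Λ) denote ℓ₁-distance. Define a homomorphism t: ℤ^Σ → 𝓕 by t(x) = [S(x)] − [x].

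The arcs $b^*$ and b̄ have the same head, so T_j appends the same multiset of letters to both. Hence

$$\text{each }T_j\text{, acting on letter-count vectors, fixes every }\partial b.\tag{3}$$

**Lemma 8.** *‖t(r_e)‖ ≤ 6 and ‖t(∂b)‖ ≤ 4R.*

*Proof.* By (2), $t(b^*+b)$ is within 3 cuts of [Q_L(e)] for both arcs b of e. This gives the first bound.

For the second, let x and y be arcs with a common head u. Telescoping gives

$$t(x-y)=\sum_{j=1}^L S_{j-1}\big([T_jx]-[x]-[T_jy]+[y]\big).$$

Only the R terms with u ∈ I_j can be nonzero. In each of these, the parenthesis is within 2 cuts of [C(x̄)] − [C(ȳ)]. These two words are cyclic shifts of each other, so 2 more cuts suffice. Finally, substitutions map cut elements to cut elements. ∎

### 3.3 The lower bound

We place marks on the words S(x) so that the marks of each round record the tokens. We then show that one pair of equal blocks can change this record, modulo Λ, by only O(1) over all rounds together.

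For each letter x, fix a left-infinite legal word W_L ending in x, and put W_{j−1} = T_j(W_j). The *ambient word* W₀ ends in S(x). It is the concatenation of the *j-tiles* S_j(y), where y runs through the letters of W_j.

Call the first position of a j-tile a *j-position*. It carries the letter y, because S_j(y) begins with y. Every j-position is also a (j−1)-position.

If the head of y is in I_j, its j-tile is S_{j−1}(y) S_{j−1}(C(ȳ)). Put the *mark* (j,y) on the first position of the second factor. This is a (j−1)-position and not a j-position, so no position gets two marks.

For an interval U of S(x), let μ_j(U) ∈ ℤ^Σ count the marks (j,y) in U according to y. Let M_ρ(U) be the sum of μ_j(U) over the steps j of round ρ.

**Lemma 9.** *If intervals U of S(x) and U′ of S(x′) spell the same word, then*

$$\sum_{\rho=1}^R \operatorname{dist}\big(M_\rho(U)-M_\rho(U'),\Lambda\big)=O(1).$$

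*Proof.* Let W_j and W′_j be the words attached to x and x′. Number the positions of the two ambient words so that U and U′ are both [0,ℓ).

Call a position in [0,ℓ) *j-common* if it is a j-position in both words. Let J ≤ L be the largest level with a common position. For j ≤ J, let o_j be the first j-common position. Thus o₀ = 0.

*Step 1: tiles to the right of a common position.* A j-tile is determined by its first letter. So the j-tiles starting in [o_j,ℓ) are the same in both words.

We claim that, for j < L, one of any Δ + 1 consecutive such tiles starts at a (j+1)-common position. A letter of W_j inserted by T_{j+1} has its tail in I_{j+1}. It is also among the first Δ letters of a maximal run of letters with that tail.

If one of our Δ + 1 letters has its tail outside I_{j+1}, it is inserted in neither word. Otherwise, legality and the independence of I_{j+1} force all Δ + 1 tails to be equal. Then the last letter is inserted in neither word. This proves the claim.

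It follows that at most Δ of the J-tiles start in [o_J,ℓ). This also holds when J = L, since U lies in one L-tile. Likewise, [o_j,o_{j+1}) consists of at most Δ of the j-tiles for each j < J.

If J < χ, these bounds give ℓ = O(1), and the lemma holds. So assume J ≥ χ, and put i = J − χ.

*Step 2: tiles to the left.* Let b and b′ be the letters of W_J and W′_J that precede their common letter at o_J.

Suppose b = b′. Their tiles start at the same position, which is negative by the minimality of o_J. Thus identical J-tiles cover U and U′, and all marks of steps j ≤ J agree. The other marks lie on J-positions, of which each interval has at most Δ. The lemma holds in this case.

Otherwise b′ = b̄, by legality. Let e be their edge. Apply Lemma 7(b) for the χ steps J, J−1, …, i+1. At one of these steps I_j contains the head of b⁻, and at one it contains the head of b̄⁻. So the parts of W_i and W′_i to the left of o_J end in

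$$b^*b\,Y\qquad\text{and}\qquad \bar b^*\bar b\,Y,$$

with the same word Y of length O(1).

By (2), the factors $S_i(b^*b)$ and $S_i(\bar b^*\bar b)$ occupy the same interval in the two ambient words. Let p be its first position. The ambient words differ at p + 1, and p + 1 < o_J < ℓ. Hence p + 1 < 0.

So in each word, [0,ℓ) is covered by these two exceptional i-tiles, followed by O(1) further i-tiles that are identical in both words. This has two consequences:

- U and U′ contain only O(1) marks of steps j > i, since those marks lie on i-positions.
- For j ≤ i, marks can differ only inside the exceptional tiles.

*Step 3: the exceptional tiles.* Fix j ≤ i and put D_j = μ_j(U) − μ_j(U′). At level j the exceptional tiles read $b^*b\,Y_j$ and $\bar b^*\bar b\,Y_j$, with the same word Y_j. By (2), the tiles of Y_j are aligned. So only the four leading letters affect D_j.

For 0 ≤ j ≤ i put $p_j=p+|S_j(b^*b)|$. This sequence is nondecreasing, and p_j ≤ o_J < ℓ. Let u and v be the tail and head of b.

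- If u ∈ I_j, the leading letters give exactly two marks of step j. The first word has $(j,b^*)$ at position $p+|S_{j-1}(b^*)|$, which is less than p_{j−1}. The second word has (j,b̄) at position p_{j−1}.
- If v ∈ I_j, the same holds with the two words exchanged and with b and b̄ exchanged.
- Otherwise the leading letters give no marks of step j.

In every case |D_j|₁ ≤ 2.

Let h be the least index with p_h ≥ 0, or h = i if there is none. For j ≤ h the two marks are at negative positions, so D_j = 0.

Now let h + χ < j ≤ i and u ∈ I_j. Then u ∈ I_{j−χ}, so $T_{j-\chi}(b^*)$ begins with $b^*b$. Hence $S_{j-1}(b^*)$ begins with $S_{j-\chi-1}(b^*b)$. Both marks are therefore at positions at least p_{j−χ−1} ≥ 0, so they lie in [0,ℓ). This gives D_j = ∂b. Symmetrically, D_j = −∂b̄ when v ∈ I_j.

Thus a round contained in [1,h] has difference 0. A round contained in (h+χ, i] has difference ∂b − ∂b̄ = ±r_e, which lies in Λ. The steps after i contribute O(1) in total. Only O(1) other rounds contain a step j ≤ i, and these steps contribute O(1) per round. ∎

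**Lemma 10.** *If z is an integer combination of the vectors ∂b, then R·dist(z,Λ) = O(‖t(z)‖ + |z|₁).*

*Proof.* Write t(z) = 𝒜 − ℬ as follows. If z_x > 0, put z_x copies of S(x) in 𝒜 and z_x copies of the one-letter word x in ℬ. If z_x < 0, do the opposite with |z_x| copies. The one-letter words carry no marks.

When the head of y is in I_j, the number of marks (j,y) in S(x) is the number of occurrences of y in T_{j+1}⋯T_L(x). By (3), the number of these marks in 𝒜 minus the number in ℬ is z_y. So in every round, the signed total of the marks is exactly z.

By Lemma 4 there is a common partition with at most |z|₁ + ‖t(z)‖ block pairs (U,U′). For every round ρ,

$$z=\sum_{(U,U')}\big(M_\rho(U)-M_\rho(U')\big).$$

Take distances to Λ, use the triangle inequality, and sum over ρ. Each pair contributes O(1). This is Lemma 9 if both blocks lie in words S(x), and is trivial for blocks of length one. ∎

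### 3.4 Proof of Theorem 6

For b = b_e, put

$$\alpha_e=S(b^*)\,\bar b,\qquad \omega_e=S(\bar b)\,b^* .$$

These words are balanced by (3). The letter-count matrix of each T_j has row and column sums at most Δ + 1. This proves part 3 and the running time.

Let z_f = Σ_e f(e) ∂b_e. Then Γ(f) is within 2|f|₁ cuts of t(z_f).

The sum of ∂b over all arcs b leaving v is zero. So z_{s_v} is the sum of r_e over those e for which b_e enters v. Part 1 now follows from Lemma 8.

For part 2, by Lemma 10 it suffices to show ν(f) ≤ Δ·dist(z_f,Λ). Every element z′ of z_f + Λ has the form Σ_b g(b)∂b, with integers g(b) satisfying g(b_e) + g(b̄_e) = f(e). The coefficient of b̄ in z′ is g(b⁺) − g(b). Let n_v be the value of g on some arc leaving v. Then

$$\nu(f)\le\Big|f-\sum_v n_vs_v\Big|_1\le\sum_b|g(b)-n_{\mathrm{tail}(b)}|\le\Delta\sum_b|g(b^+)-g(b)|=\Delta|z'|_1 .\qquad∎$$

## 4. Hardness of approximation

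Let A be the concatenation of all the α_e, and B that of all the ω_e. Then [A] − [B] is within 2|E| cuts of Γ(**1**), where **1** is the all-ones vector.

If X ⊆ V is one side of an optimal 2-colouring, then **1** − Σ_{v∈X} s_v has ℓ₁-norm uncut(G). Part 1 of Theorem 6 gives β(A,B) = O(|E| + R·uncut(G)).

Conversely, given integers n_v, colour the vertices by parity. Each monochromatic edge uv has n_u + n_v ≠ 1, so ν(**1**) ≥ uncut(G). Part 2 of Theorem 6 now completes the proof of (1).

**Proof of Theorem 1.** We use the theorem of Khot, Kindler, Mossel and O'Donnell [8], which relies on [10]. It assumes the UGC [7]. For fixed −1 < ρ < 0 and η > 0, it is NP-hard to distinguish weighted graphs with a cut of relative weight at least (1−ρ)/2 − η from those whose cuts all have relative weight at most arccos(ρ)/π + η.

Take ρ = −1 + ε and η small. Use arccos(1−ε) ≥ √(2ε), and scale and round the weights. For every small fixed ε > 0, it is then NP-hard to distinguish multigraphs H with m edges satisfying

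$$\mathrm{uncut}(H)\le\varepsilon m\qquad\text{from those with}\qquad \mathrm{uncut}(H)\ge\tfrac13\sqrt\varepsilon\,m .$$

We reduce the degree as in [12]. Replace each vertex of degree d by a bounded-degree expander on d nodes. Subdivide each expander edge once, and attach one original edge-end to each of the d nodes. The resulting graph G is simple, has O(m) edges, and has degree bounded by an absolute constant.

Clearly uncut(G) ≤ uncut(H). Conversely, given a colouring of G, colour each vertex of H by the majority of its d nodes. An expander with s minority nodes forces Ω(s) monochromatic edges among its subdivided edges. Recolouring those nodes spoils at most s original edges. Hence uncut(G) = Θ(uncut(H)).

Apply (1) with ε = 1/R. In the first case β(A,B) = O(m). In the second, β(A,B) = Ω(√R·m) once R is large. Each letter has 2^{O(R)} copies, so for a given large k we may take R = Θ(log k).

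The first encoding of Lemma 5 transfers this gap to all three conventions without changing k. The second gives an arbitrarily large constant gap on two letters.

Finally, Heuer [4, Theorem 2(i)] proved that, for balanced positive words A and B, the minimum over g of the commutator length cl(AgB⁻¹g⁻¹) equals their cyclic block-interchange distance d. This minimum differs from cl(AB⁻¹) by at most 1. Counting adjacencies as in Section 2 gives d + 1 = Θ(β(A,B) + 1). So the gap on two letters transfers to commutator length. ∎

The smallest odd cycle already has a notable consequence: doubling both genomes can collapse their distance.

**Corollary 11.** *There are arbitrarily long balanced binary strings A, B, of length n, with β(A,B) = Ω(log n) and β(AA,BB) = O(1).*

*Proof.* Take G to be a triangle. By (1), β(A,B) = Ω(R) for large R. Since 2·**1** = s₁ + s₂ + s₃, we have ‖2Γ(**1**)‖ = O(1). Apply Lemmas 4 and 5. ∎

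## 5. Non-embeddability: proof of Theorem 3

Let R be large. Take a cubic graph G of girth greater than 2R + 2 with N = 2^{O(R)} vertices [2]. It has m = 3N/2 edges.

Put K = R + 3. For f ∈ {0,…,K}^E, define the string

$$X_f=\prod_e \alpha_e^{\,f(e)}\,\omega_e^{\,K-f(e)} .$$

These strings are pairwise balanced. They have length 2^{O(R)}, even after binary encoding. Write d(f,g) = β(X_f,X_g). Theorem 6 gives, for some c > 0,

$$d(f,f+1_e)=O(R),\qquad d(f,f+s_v)=O(1),\qquad d(f,g)\ge cR\,\nu(f-g)-O(RN).\tag{4}$$

Suppose a map F into ℓ₁ satisfies d(f,g) ≤ |F(f) − F(g)|₁ ≤ D·d(f,g). The domain is finite, so a finite-dimensional ℓ₁ is no loss of generality. By Section 2, it suffices to prove D = Ω(√R). Let x and x′ be independent uniform points of [0,R]^E. We bound 𝔼 d(⌊x⌋,⌊x′⌋) from both sides.

**Random pairs are far apart.** Let H be the real span of the s_v. Its dimension is at most 2m/3. For 0 < γ < 1, the ℓ₁-ball of radius 2Rm in H has a γRm-net of size at most (5/γ)^{2m/3}.

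If x − x′ is within γRm of H, it is within 2γRm of a net point. The density of x − x′ is at most R^{−m}. An ℓ₁-ball of radius 2γRm has volume (4γRm)^m/m! ≤ (12γR)^m. So this event has probability at most (5/γ)^{2m/3}(12γ)^m, which is below 1/2 for a small absolute γ.

Rounding changes x − x′ by at most m in ℓ₁. By (4),

$$\mathbb E\,d(\lfloor x\rfloor,\lfloor x'\rfloor)=\Omega(R^2N).\tag{5}$$

**A consequence of large girth.** Every y ∈ ℝ^E satisfies

$$|y|_2\le \frac{|y|_1}{\sqrt R}+\sqrt R\,\delta,\qquad\text{where }\delta=\sum_v|\langle y,s_v\rangle| .\tag{6}$$

To see this, start at an edge maximizing |y(e)|. Grow a tree away from it through one endpoint, with R layers of edges. At each internal vertex v, the value of |y| on the parent edge is at most the sum of |y| on the child edges plus |⟨y,s_v⟩|.

So each layer has ℓ₁-mass at least |y|_∞ − δ, and hence |y|_∞ ≤ |y|₁/R + δ. Now (6) follows from |y|₂² ≤ |y|₁|y|_∞.

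**The images of random pairs are close.** On [0,R]^E define

$$\tilde F(x)=\mathbb E\,F\Big(\Big\lfloor x+\sum_e\xi_e1_e+\sum_v\theta_vs_v\Big\rfloor\Big),$$

where all ξ_e and θ_v are independent and uniform in [0,1). This map is Lipschitz. For w equal to 1_e or s_v, its derivative in direction w is an average of differences F(g+w) − F(g). By (4), almost everywhere,

$$|\partial_{1_e}\tilde F|_1=O(DR),\qquad |\partial_{s_v}\tilde F|_1=O(D),\qquad |\tilde F(x)-F(\lfloor x\rfloor)|_1=O(DRN).$$

We use the dimension-free Poincaré inequality

$$\mathbb E|\varphi(x)-\varphi(x')|\le R\;\mathbb E|\nabla\varphi(x)|_2$$

for Lipschitz functions φ on [0,R]^E. It follows from the Maurey–Pisier inequality [14], which states that 𝔼|ψ(g) − ψ(g′)| ≤ √(π/2) 𝔼|∇ψ(g)|₂ for independent standard Gaussian vectors g, g′. One composes φ coordinatewise with R times the Gaussian distribution function.

Apply this inequality to each coordinate φ of F̃. Then apply (6) to y = ∇φ and sum over the coordinates. We get 𝔼|F̃(x) − F̃(x′)|₁ = O(DR^{3/2}N), and therefore

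$$\mathbb E\,d(\lfloor x\rfloor,\lfloor x'\rfloor)=O(DR^{3/2}N).$$

Comparison with (5) gives D = Ω(√R). For strings of length at most n we may take R = Θ(log n). ∎

## 6. The algorithm: proof of Theorem 2

Let 𝒜, ℬ be balanced genomes in any of the three conventions, and write β = β(𝒜,ℬ). We may assume β > 0. By Lemma 4, it suffices to express 𝒜 − ℬ by O(β log k) cut elements in expectation.

A *parse* factors every word of both genomes into *phrases*. A *boundary* lies between two consecutive phrases x, y. Its *type* is the pair (x,y). When reversals are allowed, this is identified with (y^rev, x^rev). The *imbalance* of a parse is the sum in 𝓕 of the phrases of 𝒜 minus the sum of those of ℬ.

### 6.1 The initial parse

First regard single letters as phrases. Each type then occurs at most 4k times in total. Call a word w *unbalanced* if 𝒜 and ℬ have different numbers of intervals spelling a word equivalent to w.

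Consider the types at the cuts of an optimal common partition. There are at most β of them. Every unbalanced word contains one of these types, since otherwise the partition would pair up all its occurrences. So some set of at most 4kβ boundaries meets the interior of every interval spelling an unbalanced word.

Compute a smallest such set by the greedy algorithm for intervals, and let Φ be its set of types. Parse 0 keeps exactly the boundaries whose type is in Φ. It has at most 16k²β boundaries.

Its imbalance t₀ is zero. Otherwise, take a longest phrase w with different multiplicities in the two genomes. It contains no type of Φ, so all its occurrences lie inside phrases. Longer phrases contribute equally to its counts in 𝒜 and ℬ. Thus w is unbalanced and must contain a type of Φ, a contradiction.

### 6.2 Coarsening

A *run* is a maximal sequence of consecutive boundaries of one type. It is *long* if it has at least three boundaries, and *short* otherwise.

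To obtain parse j + 1 from parse j, colour each type red or blue, independently and uniformly. Then do the following simultaneously:

- In each long run, erase all boundaries except the first and last.
- Erase each short red run whose neighbouring runs are all blue.

This rule has three properties.

**(P1)** Given the colouring, the fate of a boundary depends only on the types, or absence, of the boundaries within distance two. The rule is symmetric under reversal.

**(P2)** A run of s boundaries retains at most two of them, and at most 7s/8 in expectation.

**(P3)** A group of two or more phrases merged into one has the form (xy)^h or (xy)^h z, where x, y, z are old phrases. Its 2h − 1 or 2h erased boundaries all have type (x,y).

For (P3), note that erased boundaries from different runs are never adjacent. So a group lies within one run, and the form is automatic for two or three phrases. If x₁x₂x₃x₄ has three boundaries of one type, then either all four phrases are equal, or x₂ and x₃ are their own reverses and x₁ = x₃, x₄ = x₂. Longer groups therefore have period two.

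Perform J = ⌈log_{8/7}(16k²)⌉ coarsenings, and let t_j be the imbalance of parse j. By (P2), parse J has at most β boundaries in expectation. These boundaries express 𝒜 − ℬ − t_J by the same number of cut elements. Since t₀ = 0, it remains to express each t_{j+1} − t_j by O(β) cut elements in expectation.

### 6.3 Expressing t_{j+1} − t_j

This difference is the signed sum, over merged groups x₁…x_s, of [x₁⋯x_s] − Σ[xᵢ]. Cancel as many groups of 𝒜 as possible against equal groups of ℬ, comparing them as sequences of phrases up to allowed reversal. Let g_j be the number of groups left.

For a type τ = (x,y), put

$$P_\tau(h)=[(xy)^h]-h[x]-h[y].$$

By (P3), each remaining term is within one cut of some ±P_τ(h). Also, P_τ(h) + P_τ(h′) is within one cut of P_τ(h+h′). So 2g_j cuts reduce the sum to a single term ±P_τ(|H_τ|) for each type, where H_τ is the signed sum of its exponents. That term costs at most 2|H_τ| cuts.

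Let d_τ be the number of erased boundaries of type τ in 𝒜 minus the number in ℬ. By (P3), Σ2|H_τ| ≤ g_j + Σ|d_τ|. We have thus found an expression of t_{j+1} − t_j with at most

$$3g_j+\sum_\tau|d_\tau|\tag{7}$$

cut elements. All words involved have length O(n), and the computation takes polynomial time.

### 6.4 The expected cost

For the analysis, fix an optimal common partition. If both blocks of a pair are whole chromosomes, they are always parsed identically and cancel in (7). We ignore such chromosomes. At most 2β block pairs remain.

In each remaining pair we maintain a *core*. This is a possibly empty sequence of consecutive phrases in one block, together with its image in the other block, such that the pairing maps phrases onto phrases. Initially, take the phrases between the first and last boundaries strictly inside the block. These match because parse 0 depends only on the types of adjacent letters.

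A boundary is *inner* if it separates two phrases of one core, and *outer* otherwise. Let u_j be the number of outer boundaries in parse j. Then u₀ = O(β).

Call an inner boundary *safe* if the two boundaries on each side of it exist and are inner. By (P1), safe boundaries come in pairs with the same type and the same fate. Each block has at most four unsafe inner boundaries.

Define the new core as the phrases between the first and last surviving safe boundaries. It is empty if fewer than two survive. At most six inner boundaries per block become outer.

The outer boundaries form O(β) maximal stretches, since each stretch ends at a core or at the end of a chromosome. A stretch meets at most two runs partially, and each of those retains at most two boundaries. Applying (P2) to the runs contained in the stretches gives

$$\mathbb E\,u_{j+1}\le\tfrac78\,\mathbb E\,u_j+O(\beta).$$

Hence 𝔼u_j = O(β) for every j.

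Groups inside the new cores can all be cancelled. Each phrase outside those cores is followed by an outer boundary or a chromosome end. So g_j ≤ u_{j+1} + O(β). Safe boundaries cancel in d_τ, so Σ|d_τ| ≤ u_j + O(β).

The expectation of (7) is therefore O(β). Summing over the J = O(log k) coarsenings and applying Lemma 4 proves Theorem 2. ∎

## 7. What remains open

The approximation bounds leave a quadratic gap between √log k and log k. A similar gap remains for the L₁-distortion of edit distance with moves. By (1), any ratio o(log k) would distinguish nearly bipartite graphs from graphs far from bipartite. An improvement of Theorem 2 therefore has to solve that problem too.

## References

1. G. Cormode, S. Muthukrishnan. The string edit distance matching problem with moves. *ACM Trans. Algorithms* 3 (2007).
2. P. Erdős, H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Univ. Halle* 12 (1963).
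3. A. Goldstein, P. Kolman, J. Zheng. Minimum common string partition problem: hardness and approximations. *Electron. J. Combin.* 12 (2005), R50.
4. N. Heuer. Computing commutator length is hard. arXiv:2001.10230.
5. A. Jeż. Recompression: a simple and powerful technique for word equations. *J. ACM* 63 (2016).
6. O. Kharlampovich, A. Myasnikov. Implicit function theorem over free groups and genus problem. In *Knots, Braids, and Mapping Class Groups*, AMS/IP, 2001.
7. S. Khot. On the power of unique 2-prover 1-round games. *STOC* 2002.
8. S. Khot, G. Kindler, E. Mossel, R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? *SIAM J. Comput.* 37 (2007).
9. P. Kolman, T. Waleń. Reversal distance for strings with duplicates: linear time approximation using hitting set. *Electron. J. Combin.* 14 (2007), R50.
10. E. Mossel, R. O'Donnell, K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171 (2010).
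11. OpenAI. Announced proof of the Unique Games Conjecture, OpenAI Math Release, 2026. The statement and its Lean formalization are described in arXiv:2610.17090, §8.3.1.
12. C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. System Sci.* 43 (1991).
13. R. Penner. A construction of pseudo-Anosov homeomorphisms. *Trans. Amer. Math. Soc.* 310 (1988).
14. G. Pisier. Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Math. 1206, 1986.
15. D. Rubert, P. Feijão, M. Braga, J. Stoye, F. Martinez. Approximating the DCJ distance of balanced genomes in linear time. *Algorithms Mol. Biol.* 12 (2017).
16. P. Simonaitis, A. Chateau, K. Swenson. A framework for cost-constrained genome rearrangement under Double Cut and Join. arXiv:1802.07515.
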